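# A short proof that independence of ergodic processes is not testable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that no test consistently decides whether the two coordinates of a stationary ergodic binary process are independent. We prove this in one page, with the optimal constant and for randomized tests. We code two circle rotations with independent starting points. When the angles are reduced fractions with the same prime denominator, the test is forced to reject on every sample path. Such pairs of angles are dense. By Baire's theorem in the plane, the test therefore also fails at a pair of angles for which the process is ergodic.

## 1. The theorem and previous work

Let $\Omega=(\{0,1\}^2)^{\mathbb Z}$, with left shift $T$. Let $\mathcal E$ be the set of stationary ergodic laws on $\Omega$. Let $\mathcal I\subset\mathcal E$ consist of those under which the two coordinate processes are independent.

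A *test* is a sequence of functions $\phi_n:\Omega\to[0,1]$, where $\phi_n$ depends only on the observations at times $1,\dots,n$. Its value is the probability of rejecting independence. Deterministic tests take values in $\{0,1\}$, and for them $\mathbb E_P\phi_n=P\{\phi_n=1\}$.

**Theorem 1.** *Suppose that $\mathbb E_Q\phi_n\to1$ for every $Q\in\mathcal E\setminus\mathcal I$. Then there is $P\in\mathcal I$ with*
$$\limsup_{n\to\infty}\mathbb E_P\phi_n=1 .$$
*Hence no test of $\mathcal I$ against $\mathcal E\setminus\mathcal I$ is pointwise consistent in probability, and a fortiori none is almost surely consistent.*

### Previous results

Ryabko [1, Proposition 1] ruled out tests that keep a prescribed level at every sample size and almost surely detect every dependent law. He used half-circle codings of an irrational rotation. His key observation was that two independent copies of such a process form a mixture of dependent ergodic laws. He left asymptotic consistency open; see also [2, Table 5.2].

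Yao [3, Theorem 1] settled that question by proving Theorem 1 with $\limsup\ge 1/2$. His proof builds the null law from infinitely many periodic environments selected by rare markers. It uses seven lemmas, including a coupling lemma and three ergodicity lemmas.

Yao and Zhou [4, Theorem 3.2] obtained the constant $1$, in the stronger form recalled in Section 3. Their argument starts from two rotations with the same irrational angle [4, §5.1]. They determine the point spectra of the phase-locked pairs, average over the relative phase, and perturb one angle to restore ergodicity. This defeats the test at one chosen sample size. Their final theorem is a category statement in an infinite-dimensional space of null laws.

### What is new

The contribution is the proof; the constant $1$ is already in [4]. I take the rotation codings from [1], and the perturbation of the angle and the use of category from [4]. Category arguments for other testing problems appear in [5] and [6, §9.3]. The simplification comes from two observations.

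1. **If both angles vary, the pairs at which the test must reject are dense.** So the whole argument takes place in the plane of angles. There is no limiting process to construct, no arbitrary null law to approximate, and no topology on a space of laws.
2. **These pairs can be taken rational, with a common prime denominator $p$.** The only alternatives needed are then uniform laws on $p$ points. Their ergodicity is evident, and their dependence follows from divisibility. There is no point spectrum to compute and no integral over ergodic components.

The proof uses bounded convergence, uniqueness of Fourier coefficients, and Baire's theorem in the plane: countably many dense open subsets of $\mathbb R^2$ have dense intersection. It uses no result from [1]–[6].

## 2. Proof of Theorem 1

Let $U,V$ be independent and uniform on the circle $\mathbb T=\mathbb R/\mathbb Z$, and let $h$ be the indicator of the half-circle $[0,\tfrac12)$. For $(\alpha,\beta)\in\mathbb R^2$, let $P_{\alpha,\beta}$ be the law of
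$$X_t=h(U+t\alpha),\qquad Y_t=h(V+t\beta),\qquad t\in\mathbb Z,$$
and put $f_n(\alpha,\beta)=\mathbb E\,\phi_n(X,Y)$. The processes $X$ and $Y$ are always independent, since $U$ and $V$ are.

**Step 1. Each $f_n$ is continuous.**

Fix $(\alpha,\beta)$. Almost surely, none of the points $U+t\alpha$, $V+t\beta$ with $1\le t\le n$ equals $0$ or $\frac12$. In that case a sufficiently small change of $(\alpha,\beta)$ leaves the first $n$ observations unchanged. Bounded convergence gives the claim.

**Step 2. $P_{\alpha,\beta}\in\mathcal I$ if $(\alpha,\beta)$ lies on none of the lines**
$$j\alpha+k\beta=\ell,\qquad j,k,\ell\in\mathbb Z,\quad (j,k)\ne(0,0).\tag{$*$}$$

This is the classical ergodicity of torus rotations. Shifting the path amounts to translating $(U,V)$ by $(\alpha,\beta)$, so the law is stationary. The indicator of a shift-invariant event is a function $F(U,V)$ with $F(u+\alpha,v+\beta)=F(u,v)$ almost everywhere. Its Fourier coefficients satisfy
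$$e^{2\pi i(j\alpha+k\beta)}\widehat F(j,k)=\widehat F(j,k),$$
so they vanish for $(j,k)\neq(0,0)$. Thus $F$ is almost everywhere constant, and the law is ergodic.

**Step 3. $f_n(a/p,b/p)\to1$ if $p$ is prime and $a,b$ are integers not divisible by $p$.**

At these angles every sample path has period $p$, so there are only finitely many paths. It suffices to show that $\phi_n(z)\to1$ for each such path $z=(x,y)$. Let
$$Q=\frac1p\sum_{s=0}^{p-1}\delta_{T^sz}.$$
This law is stationary, and it is ergodic because it lives on a single orbit.

Each rotation visits $p$ equally spaced points, so it visits both half-circles. Hence neither $x$ nor $y$ is constant. Under $Q$, the events "the first coordinate is $1$ at time $0$" and "the second coordinate is $1$ at time $0$" therefore have probabilities $c/p$ and $d/p$, with integers $0<c,d<p$. The probability of their intersection is a multiple of $1/p$. The product $cd/p^2$ is not, because $p$ is prime. So $Q\in\mathcal E\setminus\mathcal I$, and the hypothesis gives
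$$0\le 1-\phi_n(z)\le p\,\mathbb E_Q(1-\phi_n)\longrightarrow0 .$$

**Step 4. Conclusion.**

The points of Step 3 are dense in $\mathbb R^2$, since $p$ can be arbitrarily large. So for each $m\geq1$ the set
$$G_m=\bigcup_{n\ge m}\{f_n>1-1/m\}$$
is dense, and it is open by Step 1. The complement of each of the countably many lines $(*)$ is also dense and open. By Baire's theorem, some $(\alpha,\beta)$ lies in every $G_m$ and on none of the lines. Then $\limsup_n f_n(\alpha,\beta)=1$, and $P_{\alpha,\beta}\in\mathcal I$ by Step 2. $\qquad\blacksquare$

**Remark.** The proof uses the hypothesis only for countably many alternatives, namely uniform laws on periodic orbits whose two coordinates are correlated at time $0$. It also shows that the test fails at a residual set of parameters in one fixed two-parameter family.

## 3. Supplement: the Yao–Zhou refinement

The proof of Theorem 1 is complete. This section shows that the same four steps also recover the stronger theorem of [4]. The main change is a different dense set in Step 3.

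A stationary law is *totally ergodic* if it is ergodic under every $T^m$, $m\ge1$. A point $\theta\in\mathbb T$ is a *frequency* of a stationary process if $F\circ T=e^{2\pi i\theta}F$ for some nonzero $F$ in $L^2$ of its law. Fix an irrational $\gamma$. Let $\mathcal C_\gamma$ be the set of totally ergodic laws on $\Omega$ for which the frequencies common to the two coordinate processes are exactly the integer multiples of $\gamma$. Let $\mathcal I_{\rm TE}$ be the set of totally ergodic laws in $\mathcal I$, with the weak topology.

**Theorem 2** (Yao and Zhou [4, Theorem 3.2]). *If $\mathbb E_Q\phi_n\to1$ for every $Q\in\mathcal C_\gamma$, then*
$$\mathcal B=\{P\in\mathcal I_{\rm TE}:\ \limsup_n\mathbb E_P\phi_n=1\}$$
*is a dense $G_\delta$ subset of $\mathcal I_{\rm TE}$.*

*Proof.* Let $g,h:\mathbb T\to\{0,1\}$ be any right-continuous step functions, neither invariant under a nonzero rotation. Define $P_{\alpha,\beta}$ and $f_n$ using $X_t=g(U+t\alpha)$ and $Y_t=h(V+t\beta)$. Steps 1 and 2 hold as before. Applied to translation by $(m\alpha,m\beta)$, the argument of Step 2 gives $P_{\alpha,\beta}\in\mathcal I_{\rm TE}$ off the lines $(*)$.

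*Frequencies.* For irrational $\alpha$, the coding $u\mapsto(g(u+t\alpha))_t$ is injective. Indeed, if $g(u+\cdot)$ and $g(u'+\cdot)$ agree on the dense set $\mathbb Z\alpha$, they agree everywhere by right-continuity, so $u=u'$. An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image [7, Corollary 15.2]. So $X$ is isomorphic to rotation by $\alpha$, whose set of frequencies is $\mathbb Z\alpha$ by Fourier expansion. The same holds for $Y$ when $\beta$ is irrational.

*Replacement for Step 3.* Consider the dense set of points
$$(\alpha,\beta)=\Bigl(\frac{\gamma+a}{r},\ \frac{\gamma+b}{r+1}\Bigr),\qquad a,b,r\in\mathbb Z,\quad r\ge1 .$$
At such a point put $\omega=\alpha-\beta$. Modulo $1$ we have
$$(r+1)\omega=\alpha,\qquad r\omega=\beta,\qquad r(r+1)\omega=\gamma .$$
In particular $\omega$ is irrational.

For $u,v\in\mathbb T$, let $Q_{u,v}$ be the law obtained by replacing $(U,V)$ with $(u+(r+1)S,\ v+rS)$, where $S$ is uniform on $\mathbb T$. Shifting the path amounts to adding $\omega$ to $S$, so $Q_{u,v}$ is totally ergodic. Its marginals are those of $P_{\alpha,\beta}$, so their common frequencies are
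$$\mathbb Z(r+1)\omega\,\cap\,\mathbb Z r\omega=\mathbb Z\,r(r+1)\omega=\mathbb Z\gamma .$$
Thus $Q_{u,v}\in\mathcal C_\gamma$. Averaging over the phases, as in [1, 4], gives $P_{\alpha,\beta}=\iint Q_{u,v}\,du\,dv$. Hence $f_n(\alpha,\beta)\to1$ by bounded convergence.

Step 4 now shows that $P_{\alpha,\beta}\in\mathcal B$ for a dense set of $(\alpha,\beta)$. Step 1, applied to cylinder events, shows that $P_{\alpha,\beta}$ is weakly continuous in $(\alpha,\beta)$. So every $P_{\alpha,\beta}$ is a weak limit of laws in $\mathcal B$.

*Density.* Let $\mu\otimes\nu\in\mathcal I_{\rm TE}$. By the ergodic theorem, there are sequences $x_1x_2\cdots$ and $y_1y_2\cdots$ in which every finite word occurs with the limiting proportion prescribed by $\mu$ and $\nu$, respectively. For a large prime $p$, let $g$ and $h$ spell the words $01x_3\cdots x_p$ and $01y_3\cdots y_p$ on the successive arcs $[i/p,(i+1)/p)$.

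A rotation preserving either function permutes its jumps, so it is a multiple of $1/p$. It must then be zero, since $p$ is prime and the function is not constant. So these $g,h$ are allowed. Under $P_{1/p,1/p}$, the coordinates repeat the two words with independent uniform phases. These laws converge weakly to $\mu\otimes\nu$ as $p\to\infty$. Hence $\mathcal B$ is dense.

Finally, each map $P\mapsto\mathbb E_P\phi_n$ is continuous, so
$$\mathcal B=\bigcap_{m\ge1}\bigcup_{n\ge m}\{P\in\mathcal I_{\rm TE}:\mathbb E_P\phi_n>1-1/m\}$$
is a $G_\delta$. $\qquad\blacksquare$

## References

[1] D. Ryabko, *Independence clustering (without a matrix)*, 2017. arXiv:1703.06700.

[2] D. Ryabko, *Asymptotic Nonparametric Statistical Analysis of Stationary Time Series*, Springer, 2019. arXiv:1904.00173.

[3] S. Yao, *Independence Is Not Always Consistently Testable*, 2026. arXiv:2608.07860.

[4] S. Yao and Y. Zhou, *A Spectral Boundary for Independence Learnability*, 2026. arXiv:2610.38999.

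[5] P. Boeken, E. Skapinakis, K. Genin and J. M. Mooij, *Topological Criteria for Hypothesis Testing with Finite-Precision Measurements*, 2026. arXiv:2601.13946.

[6] D. J. Sutherland, *Conditional Independence Is Not (Quite) Pointwise Testable*, 2026. arXiv:2609.24221.

[7] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
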